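\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\volhat}{\widehat{\operatorname{vol}}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
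\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Local volumes and minimal log discrepancies]
{A Convexity Proof of the Sharp Bound for Local Volumes by Minimal Log Discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Han: the local volume of a klt germ of
dimension $n\ge2$ is at most $n^{n-1}$ times its minimal log discrepancy, and
the extremal germs are exactly the quotient singularities
$\frac1r(1,\ldots,1)$ without boundary.  Real coefficients are allowed.  The
proof takes place on an Okounkov body at a very general point of a divisor.
It uses neither minimizing valuations nor stable degeneration.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$, and boundaries have real coefficients.

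The local volume of C.~Li \cite{Li18} and the minimal log discrepancy are two
measures of how singular a klt germ is.  Li, Liu and Xu showed that in
dimension $n$ their ratio is less than $n^n$, and proposed $n^{n-1}$ as the
optimal constant \cite[Theorem~6.13 and Question~6.16]{LLX20}.  Y.~Liu settled
the case of threefolds without boundary (see the introduction of
\cite{Han26}), and Han then obtained the general result.

\begin{theorem}[{\cite[Theorem~1.1]{Han26}}]\label{thm:main}
For every klt germ $x\in(X,\Delta)$ of dimension $n\ge2$,
\begin{equation}\label{eq:main}
  \volhat(x,X,\Delta)\le n^{n-1}\mld_x(X,\Delta).
\end{equation}
The two sides are equal precisely when $\Delta=0$ near $x$ and $x\in X$ is
analytically isomorphic to $\frac1r(1,\ldots,1)$ for an integer $r\ge1$.
\end{theorem}

Han's proof draws on much of the stability theory of klt singularities.  It
starts from the existence, quasi-monomiality and uniqueness of the minimizing
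valuation \cite{Blu18,Xu20,XZ21} and from the stable degeneration theorem
\cite{XZ25}.  The minimizer is approximated by almost K-semistable Koll\'ar
components, whose volumes are bounded through the finite degree formula and a
local-to-global comparison.  The equality case also needs the characterization
of projective space among K-semistable Fano varieties, Schlessinger's rigidity
theorem, and the classification of quotient surface singularities.

We prove Theorem~\ref{thm:main} without any of these results.  For the
inequality we quote four general facts: Izumi's inequality, Liu's formula for
the local volume in terms of ideals, a subadditivity property of log canonical
thresholds, and the approximation of a semigroup by its cone.  For the equality
case we add Kawamata--Viehweg vanishing and the rigidity of projective space
under small deformations.

\medskip
\noindent\emph{Idea of the proof.}
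Let $E$ be any divisor centered at $x$, with log discrepancy $a$.  Expanding
functions at a point of $E$ produces a convex body
$P\subset\R^{n-1}_{\ge0}$, and each valuation of finite log discrepancy becomes
a concave function on $P$.  A minimizing sequence of valuations has a limit
function $1/h$.  If $V$ is the local volume, then minimality gives
\[
  \int_Ph^n=V,\qquad \int_P\Bigl(\frac1a+|y|\Bigr)h^{n+1}\le nV.
\]
The key observation is that, when the point of $E$ is very general, the concave
functions are largest at the origin.  Hence $h$ is nondecreasing along rays.
Chebyshev's integral inequality and the AM--GM inequality then give
$V\le n^{n-1}a$.  In the equality case $P$ is a simplex, and one application of
the vanishing theorem shows that the value semigroup of the germ is that of a
Veronese ring.

\medskip
\noindent\emph{Related work.}
Several of the techniques are borrowed.  Bounding a volume by counting jets at
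a smooth point is Fujita's idea \cite{Fuj18}, and the comparison with a point
on a birational model appears in \cite{LX19,LLX20}.  Local Okounkov bodies come
from \cite{Cut13,KK14}, and concave transforms from \cite{BC11}.  The variation
in Proposition~\ref{prop:variation} is the one with which Xu and Zhuang proved
that minimizers are K-semistable \cite{XZ21}; it is studied with Okounkov
bodies in the appendix of \cite{BLQ24}.  Lemma~\ref{lem:semigroup} is a local
form of the classical passage from Seshadri constants to jets of adjoint
bundles \cite{Dem92}; compare \cite{KL17,LZ18}.  The last step of
Proposition~\ref{prop:equality} is a standard argument with formal
neighborhoods, in the manner of \cite{Gra62}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Local invariants}

Our terminology for pairs is that of \cite{KM98}.  Throughout,
$x\in(X,\Delta)$ is a klt germ of dimension $n\ge2$ at a closed point, with
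$\Delta\ge0$.  After shrinking, $X$ is affine and $(X,\Delta)$ is klt.  We write
\[
  (R,\fm):=(\cO_{X,x},\fm_x),\qquad d:=n-1,\qquad A:=A_{X,\Delta}.
\]
The set $\N$ contains $0$, and $|y|:=\sum_i|y_i|$ for a vector $y$.

Let $\Val^*_{X,x}$ be the set of real valuations $v$ centered at $x$ whose log
discrepancy $A(v)$ is finite, and put $\fa_m(v):=\{f\in R\mid v(f)\ge m\}$.
A graded sequence $\fa_\bullet$ of $\fm$-primary ideals has multiplicity
$\mult(\fa_\bullet):=\lim_m n!\,\ell(R/\fa_m)/m^n$, and
$\vol(v):=\mult(\fa_\bullet(v))$.  The local volume is
\[
  V:=\volhat(x,X,\Delta):=\inf_{v\in\Val^*_{X,x}}A(v)^n\vol(v).
\]
The number $\mld_x(X,\Delta)$ is the minimum of $A(E)$ over the prime divisors
$E$ over $X$ with center $x$.  The minimum exists because, as one sees on a log
resolution, all $A(E)$ lie in an additive semigroup generated by finitely many
positive numbers.

Izumi's inequality (\cite[Theorem~3.1]{Li18}, \cite[Lemma~2.14]{HLQ23})
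provides a constant $c>0$ such that
\begin{equation}\label{eq:izumi}
  v(\fm)\ord_\fm(f)\le v(f)\le c\,A(v)\ord_\fm(f)
  \qquad(v\in\Val^*_{X,x},\ f\in R).
\end{equation}
When $\Delta$ is a $\Q$-divisor, Liu's formula
(\cite[Theorem~27]{Liu18}; see also \cite[Section~2.3]{XZ21}) reads
\begin{equation}\label{eq:liu}
  V=\inf_{\fa}\lct(\fa)^n\mult(\fa)
   =\inf_{\fa_\bullet}\lct(\fa_\bullet)^n\mult(\fa_\bullet).
\end{equation}
Here $\fa$ and $\fa_\bullet$ range over $\fm$-primary ideals and graded
sequences of them, and thresholds are taken on $(X,\Delta)$.

\begin{lemma}\label{lem:sum}
Let $v,w\in\Val^*_{X,x}$ and put
$\fc_m:=\sum_{i=0}^m\fa_i(v)\cap\fa_{m-i}(w)$.  Then
\[
  V\le\bigl(A(v)+A(w)\bigr)^n\mult(\fc_\bullet).
\]
\end{lemma}

\begin{proof}
Suppose first that $\Delta$ is a $\Q$-divisor.  By \cite[Theorem~3.11]{XZ21},
which is a consequence of the summation formula for multiplier ideals,
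$\lct(\fc_\bullet)\le\lct(\fa_\bullet(v))+\lct(\fa_\bullet(w))$.  The right
side is at most $A(v)+A(w)$, so \eqref{eq:liu} gives the claim.

In general, the divisors $\Delta'$ supported on $\Supp\Delta$ for which
$K_X+\Delta'$ is $\R$-Cartier form an affine space defined over $\Q$.  Given
$0<\eta<1$, choose a rational point $\Delta'$ of this space so close to
$\Delta$ that both $\Delta\pm\eta^{-1}(\Delta'-\Delta)$ are klt boundaries.
Log discrepancies are affine in the boundary, so
$(1-\eta)A\le A_{X,\Delta'}\le(1+\eta)A$.  Apply the rational case to $\Delta'$
and let $\eta\to0$.
\end{proof}

\subsection{Semigroups and multiplier ideals}

We write $\Cone(\Sigma)$ for the closed convex cone spanned by $\Sigma$.  We use
\cite[Theorem~1.6]{KK12} in the following form.

\begin{lemma}\label{lem:cone}
Let $\Sigma\subset\N^N$ be a semigroup that generates the group $\Z^N$.  If
$\sigma_m\in\Z^N$ and $\sigma_m/m$ converges to an interior point of
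$\Cone(\Sigma)$, then $\sigma_m\in\Sigma$ for $m\gg0$.
\end{lemma}

The rest of this subsection is needed only for the equality case.  Let
$\pi\colon Y\to X$ be a projective log resolution, and write
$K_Y+\Delta_Y=\pi^*(K_X+\Delta)$.  Given a nonzero ideal $\fb\subset\cO_X$ and
$\lambda>0$, take a further log resolution $\sigma\colon Y'\to Y$ with
$\fb\cO_{Y'}=\cO_{Y'}(-F)$, define $\Delta_{Y'}$ in the same way, and set
\[
  \cJ(\fb^\lambda):=\sigma_*\cO_{Y'}\bigl(-\lfloor\Delta_{Y'}+\lambda F\rfloor\bigr).
\]
This fractional ideal on $Y$ has three standard properties.
\begin{enumerate}
\item[(J1)] $H^1(Y,\cJ(\fb^\lambda))=0$.  Indeed, this group embeds in
$H^1(Y',\cO_{Y'}(-\lfloor\Delta_{Y'}+\lambda F\rfloor))$, which is zero by
Kawamata--Viehweg vanishing over the affine variety $X$
\cite[Section~9.1]{Laz04}.
\item[(J2)] If $w$ is a quasi-monomial valuation centered at $p\in Y$, then
$w(f)\ge\lambda w(\fb)-A(w)$ for all $f\in\cJ(\fb^\lambda)_p$.
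\item[(J3)] Suppose that $\Delta_Y=(1-a)E$ near a closed point $q$ of a smooth
prime divisor $E$.  If $\lambda\ord_E(\fb)\ge a$ and
$\lambda\ord_q(\fb\cO_Y)<a+1$, then $\cJ(\fb^\lambda)=\cO_Y(-E)$ near $q$.
Indeed, $\Delta_Y+\lambda\cdot\fb\cO_Y-E$ is then effective of multiplicity
less than one at $q$, so its multiplier ideal is trivial there
\cite[Proposition~9.5.13]{Laz04}.
\end{enumerate}

\section{Concave transforms and discrepancies}\label{sec:transforms}

In this section $E$ is any prime divisor over $X$ with center $x$, and
$a:=A(E)$.  We show that $V\le n^da$.

\subsection{Concave transforms at a very general point}

Fix valuations $v_1,v_2,\ldots\in\Val^*_{X,x}$ with $A(v_l)=1$ and
$\vol(v_l)\to V$.  Let $\pi\colon Y\to X$ be a projective log resolution on
which $E$ appears.  Choose a closed point $p\in E$ that lies on no other
component of $\Exc(\pi)\cup\Supp\Delta_Y$, and such that
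\begin{equation}\label{eq:general}
  \fa_m(v_l)\cO_{Y,p}\text{ is a power of the ideal of $E$ for all }l,m\ge1.
\end{equation}
These conditions exclude only countably many proper closed subsets of $E$.

Let $z_0,\ldots,z_d$ be regular parameters at $p$ with $E=(z_0=0)$.  For
$(j,\alpha)\in\N\times\N^d$, give the monomial
$z_0^jz^\alpha:=z_0^jz_1^{\alpha_1}\cdots z_d^{\alpha_d}$ the weight
\[
  \omega(j,\alpha):=j/a+|\alpha|.
\]
These weights define a monomial valuation $w\in\Val^*_{X,x}$.  Since
$\Delta_Y=(1-a)E$ near $p$, we have $A(w)=n$.  Order the monomials by weight,
breaking ties lexicographically.  For $0\ne f\in\cO_{Y,p}$, the smallest
monomial in the Taylor expansion of $f$ is its \emph{leading monomial}, and we
denote its exponent by $\nu(f)$.  Then $\nu$ is a valuation and
$w=\omega\circ\nu$.  The semigroup $\Gamma:=\nu(R\setminus0)$ generates $\Z^n$,
because the $z_i$ lie in the fraction field of $R$.

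For every $\fm$-primary ideal $\fa$ we have
\begin{equation}\label{eq:length}
  \ell(R/\fa)=\#\bigl(\Gamma\setminus\nu(\fa)\bigr).
\end{equation}
Indeed, $\fa\supset\fa_N(w)$ for some $N$ by \eqref{eq:izumi}, and the
dimensions of $R/\fa_N(w)$ and $\fa/\fa_N(w)$ count the elements of weight less
than $N$ in $\Gamma$ and in $\nu(\fa)$.

For each $l$, the semigroup
\[
  \Sigma_l:=\{(\nu(f),m)\mid 0\ne f\in R,\ m\in\N,\ m\le v_l(f)\}
\]
contains $\Gamma\times\{0\}$ and generates $\Z^{n+1}$.  If $f\in R$ and
$\nu(f)=(j,\alpha)$, then $\ord_\fm(f)\le\ord_E(f)\le j$, so \eqref{eq:izumi}
gives $|\alpha|\le cnj$ and $v_l(f)\le cj$.  Hence there are a compact convex
set $P\subset\R^d_{\ge0}$, with nonempty interior $P^\circ$, and concave
functions $g_l\colon P\to[0,c]$, positive on $P^\circ$, such that
\begin{align*}
  \Cone(\Gamma)&=\R_{\ge0}\cdot\{(1,y)\mid y\in P\},\\
  \Cone(\Sigma_l)&=\R_{\ge0}\cdot\{(1,y,s)\mid y\in P,\ 0\le s\le g_l(y)\}.
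\end{align*}
Condition \eqref{eq:general} is used only in the next lemma.

\begin{lemma}\label{lem:origin}
We have $0\in P$, and
\begin{equation}\label{eq:origin}
  \lfloor v_l(f)\rfloor\le g_l(0)\ord_E(f)\qquad(0\ne f\in R).
\end{equation}
The function $g_l$ is nonincreasing along rays from the origin.
\end{lemma}

\begin{proof}
Let $m\ge1$ and $k:=\ord_E(\fa_m(v_l))\ge1$.  By \eqref{eq:general}, some
element of $\fa_m(v_l)$ is $z_0^k$ times a unit of $\cO_{Y,p}$.  Thus
$(k,0,m)\in\Sigma_l$, so $0\in P$ and $m\le g_l(0)k$.  This proves
\eqref{eq:origin}.  It follows that $m\le g_l(0)j$ for every
$(j,\alpha,m)\in\Sigma_l$, that is, $g_l\le g_l(0)$ on $P$.  By concavity,
$g_l(sy)\ge sg_l(y)+(1-s)g_l(0)\ge g_l(y)$ for $y\in P$ and $0\le s\le1$.
\end{proof}

Put $u(y):=1/a+|y|$.  Integrals over $P$ are taken with respect to $d!$ times
Lebesgue measure, so that the standard simplex has mass one.

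\begin{lemma}\label{lem:integral}
For every $l$ and every $\varepsilon>0$,
\[
  \vol(v_l)=\int_Pg_l^{-n},
  \qquad
  V\le(1+n\varepsilon)^n\int_P(g_l+\varepsilon u)^{-n}.
\]
\end{lemma}

\begin{proof}
Put $C:=\Cone(\Gamma)$, and define $G$ on $C$ by $G(j,jy):=jg_l(y)$.  For
$\gamma\in\Gamma$, let $\phi(\gamma)$ be the largest $m$ with
$(\gamma,m)\in\Sigma_l$.  For $\varepsilon\ge0$, set
\[
  S_m:=\{\gamma\in\Gamma\mid\phi(\gamma)+\varepsilon\omega(\gamma)<m\}.
\]
By \eqref{eq:izumi}, $\phi(\gamma)+1\ge v_l(\fm)\omega(\gamma)/(cn)$, so the
sets $S_m/m$ are uniformly bounded.

Let $\xi$ be an interior point of $C$.  For $0<s<G(\xi)$,
Lemma~\ref{lem:cone} gives
$(\lfloor m\xi\rfloor,\lfloor ms\rfloor)\in\Sigma_l$ for $m\gg0$.  Since
$\phi\le G$, it follows that $\phi(\lfloor m\xi\rfloor)/m\to G(\xi)$.  Thus the
indicator functions of $\{\xi\in\R^n\mid\lfloor m\xi\rfloor\in S_m\}$ converge
almost everywhere to that of $C\cap\{G+\varepsilon\omega<1\}$.  Dominated
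convergence and the substitution $\xi=(j,jy)$ give
\begin{equation}\label{eq:count}
  \lim_{m\to\infty}\frac{n!\,\#S_m}{m^n}
  =n!\int_{C\cap\{G+\varepsilon\omega<1\}}\dd\xi
  =\int_P(g_l+\varepsilon u)^{-n}.
\end{equation}

For $\varepsilon=0$ we have $S_m=\Gamma\setminus\nu(\fa_m(v_l))$, and the first
assertion follows from \eqref{eq:length}.  For $\varepsilon>0$, form
$\fc_\bullet$ from $v_l$ and $\varepsilon w$ as in Lemma~\ref{lem:sum}.  Given
$\gamma\in\Gamma\setminus S_m$, put $i:=\min\{\phi(\gamma),m\}$ and choose
$f\in\fa_i(v_l)$ with $\nu(f)=\gamma$.  Then $\varepsilon w(f)\ge m-i$, so
$f\in\fc_m$.  Hence $\ell(R/\fc_m)\le\#S_m$, and the second assertion follows
from Lemma~\ref{lem:sum} and \eqref{eq:count}.
\end{proof}

The $g_l$ are concave and uniformly bounded.  After passing to a subsequence,
they converge pointwise on $P^\circ$ to a concave function $g\ge0$
\cite[Theorem~10.9]{Roc70}.

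\begin{proposition}\label{prop:variation}
The function $h:=1/g$ is finite and continuous on $P^\circ$, and nondecreasing
along rays from the origin.  It satisfies
\[
  \int_Ph^n=V,\qquad\int_Puh^{n+1}\le nV.
\]
\end{proposition}

\begin{proof}
Let $l\to\infty$ in Lemma~\ref{lem:integral}.  By Fatou's lemma and, since
$u\ge1/a$, by dominated convergence,
\[
  \int_Pg^{-n}\le V\le(1+n\varepsilon)^n\int_P(g+\varepsilon u)^{-n}.
\]
In particular $g\not\equiv0$, so $g$ is positive and continuous on $P^\circ$ by
concavity.  Letting $\varepsilon\to0$ gives $\int_Pg^{-n}=V$.  Moreover,
\[
  \int_P\frac{g^{-n}-(g+\varepsilon u)^{-n}}{\varepsilon}
  \le\frac{1-(1+n\varepsilon)^{-n}}{\varepsilon}\,V.
\]
As $\varepsilon\to0$, Fatou's lemma gives $n\int_Pug^{-n-1}\le n^2V$.
Monotonicity follows from Lemma~\ref{lem:origin}.
\end{proof}

\subsection{An inequality for divisors}

\begin{proposition}\label{prop:divisor}
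We have $V\le n^da$.  If $V=n^da$, then $g\equiv1/a$ and
$P=\{y\in\R^d_{\ge0}\mid|y|\le n/a\}$.
\end{proposition}

\begin{proof}
Write $y=s\theta$ with $s=|y|$.  Our measure becomes
$\mathrm d(s^d)\dd\theta$, where $\mathrm d\theta$ is the uniform probability
measure on $\{\theta\in\R^d_{\ge0}\mid|\theta|=1\}$.  Since $0\in P$, a ray
that meets $P^\circ$ does so in an interval $0<s<\rho$.  We regard $\rho$ as a
function on $P^\circ$ that is constant along rays.  Integrating first in $s$
gives
\begin{equation}\label{eq:rho}
  \int_P\rho^{-d}\le1.
\end{equation}

On each ray, the mean of $s$ with respect to $\mathrm d(s^d)$ is
$s_0:=\frac dn\rho$.  Since $h$ is nondecreasing,
$(s-s_0)\bigl(h(s\theta)^{n+1}-h(s_0\theta)^{n+1}\bigr)\ge0$.  Integration
yields Chebyshev's inequality
\begin{equation}\label{eq:chebyshev}
  \frac dn\int_P\rho h^{n+1}\le\int_P|y|h^{n+1}.
\end{equation}

Next, the AM--GM inequality for $1+d+1=n+1$ numbers gives, pointwise on
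$P^\circ$,
\begin{equation}\label{eq:amgm}
  (n+1)h^n\le\frac{h^{n+1}}a+d\cdot\frac{\rho h^{n+1}}n
  +a\Bigl(\frac n\rho\Bigr)^d.
\end{equation}
We integrate \eqref{eq:amgm} and apply \eqref{eq:rho}, \eqref{eq:chebyshev} and
Proposition~\ref{prop:variation}:
\[
  (n+1)V\le\int_Puh^{n+1}+n^da\le nV+n^da.
\]
Thus $V\le n^da$.

If $V=n^da$, then \eqref{eq:amgm} is an equality almost everywhere, which
forces $\rho=n/a$ and $h=a$ almost everywhere.  So $g\equiv1/a$, and $P$ is
contained in the simplex of the statement.  Equality also holds in
\eqref{eq:rho}, so $P$ has the same volume as this simplex and coincides with
it.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We keep the notation of Section~\ref{sec:transforms}.  In the equality case,
Proposition~\ref{prop:divisor} determines the cone spanned by $\Gamma$.  We
first show that $\Gamma$ contains all of its lattice points.

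\begin{lemma}\label{lem:semigroup}
Assume that $V=n^da$.  Then $r:=n/a$ is an integer, and
\[
  \Gamma=\{(j,\alpha)\in\N\times\N^d\mid|\alpha|\le rj\}.
\]
\end{lemma}

\begin{proof}
The inclusion $\subset$ holds by Proposition~\ref{prop:divisor}.  We claim that
$(1,\alpha)\in\Gamma$ for every $\alpha\in\N^d$ with $|\alpha|<r+1$.  This
suffices.  Taking $|\alpha|=\lceil r\rceil$ gives $\lceil r\rceil\le r$, so $r$
is an integer, and then the elements $(1,\alpha)$ with $|\alpha|\le r$ generate
the right side.

Fix such an $\alpha$.  Since $(a+1)(1/a+r)-n=1/a+r+1$, we can choose $0<\eta<1$
so small that
\begin{equation}\label{eq:eta}
  \frac{a+1}{1+2\eta}(1-\eta)\ge a,
  \qquad
  \frac{a+1}{1+2\eta}\Bigl(\frac1a+r-\eta\Bigr)-n>\frac1a+|\alpha|.
\end{equation}

\smallskip
\noindent\textit{Step 1.}
We construct an integer $k>0$ and an ideal $\fb\subset\cO_X$, cosupported at
$x$, such that
\begin{equation}\label{eq:b}
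  \ord_E(\fb)\ge(1-\eta)k,\qquad
  w(\fb)\ge\Bigl(\frac1a+r-\eta\Bigr)k,\qquad
  \ord_q(\fb\cO_Y)\le(1+\eta)k
\end{equation}
for all closed points $q\in E\setminus\{p\}$ near $p$.

For $y\in P^\circ$, Lemma~\ref{lem:origin} and concavity give
$g_l(y)\le g_l(0)\le2g_l(y/2)-g_l(y)$.  As $g_l\to1/a$ on $P^\circ$, also
$g_l(0)\to1/a$.  For $1\le i\le d$, choose a rational point
$y^{(i)}\in P^\circ$ with $|y^{(i)}-re_i|\le\eta$, where $e_i$ is the $i$-th
basis vector.  Fix $l$ with $g_l(y^{(i)})>(1-\eta)g_l(0)$ for all $i$.  By
Lemma~\ref{lem:cone},
$\bigl(k,ky^{(i)},\lceil(1-\eta)g_l(0)k\rceil\bigr)\in\Sigma_l$ for large and
divisible $k$.  In view of \eqref{eq:origin}, we obtain $f_i\in R$ with
\[
  \nu(f_i)=(k,ky^{(i)}),\qquad\ord_E(f_i)\ge(1-\eta)k.
\]
After multiplication by units of $R$, the $f_i$ are regular on $X$.  Put
$\fb:=(f_1,\ldots,f_d)+\fm_x^N$ with $N\gg0$.  The first two inequalities in
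\eqref{eq:b} then hold.

Let $\beta_i\in\N^n$ be obtained from $\nu(f_i)$ by replacing the exponent of
$z_i$ with zero.  Then $|\beta_i|\le(1+\eta)k$.  The leading monomial of the
partial derivative $\partial^{\beta_i}f_i$ is a power of $z_i$, so the same is
true of its restriction to $E$.  These $d$ restrictions therefore generate an
ideal of finite colength in $\C[[z_1,\ldots,z_d]]$, and they have no common
zero near $p$ other than $p$.  At each $q\in E\setminus\{p\}$ near $p$, some
$f_i$ thus vanishes to order at most $|\beta_i|$.  This is the third
inequality.

\smallskip
\noindent\textit{Step 2.}
Put $\lambda:=\frac{a+1}{(1+2\eta)k}$ and $\cJ:=\cJ(\fb^\lambda)$.  Near $p$,
both $\fb\cO_Y$ and $\Delta_Y$ are trivial outside $E$.  By \eqref{eq:eta},
\eqref{eq:b} and (J3), the sheaf $\cJ$ is contained in $\cO_Y(-E)$ near $p$,
and equals it on a punctured neighborhood of $p$.  Let $\cJ'\supset\cJ$ be the
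fractional ideal that agrees with $\cJ$ on $Y\setminus\{p\}$ and with
$\cO_Y(-E)$ near $p$.  By (J1), the map
\[
  H^0(Y,\cJ')\longrightarrow H^0(Y,\cJ'/\cJ)=z_0\cO_{Y,p}/\cJ_p
\]
is surjective.  Choose $f\in H^0(Y,\cJ')$ with $f-z_0z^\alpha\in\cJ_p$.  Since
$\Delta\ge0$, the rational function $f$ has poles only along $\pi$-exceptional
divisors, so $f\in R$ by normality.  By (J2), \eqref{eq:b} and \eqref{eq:eta},
\[
  w(f-z_0z^\alpha)\ge\lambda w(\fb)-n>\frac1a+|\alpha|=w(z_0z^\alpha).
\]
Hence $\nu(f)=(1,\alpha)$, as claimed.
\end{proof}

The germ can now be read off from its semigroup.

\begin{proposition}\label{prop:equality}
Assume that $V=n^da$, and let $r=n/a$.  Then $\Delta=0$ near $x$, and
$\widehat R\cong\C[[T_0,\ldots,T_d]]^{\mu_r}$, where $\mu_r$ acts by scalars.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1.}
Let $\Gamma_{\ge k}:=\{(j,\alpha)\in\Gamma\mid j\ge k\}$.  By
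Lemma~\ref{lem:semigroup}, $\Gamma$ is generated by its elements with $j=1$, so
\[
  \Gamma_{\ge k}\subset\nu(\fm^k)\subset\nu(\fa_k(\ord_E))\subset\Gamma_{\ge k}.
\]
By \eqref{eq:length}, $\fm^k=\fa_k(\ord_E)$, and $B_k:=\fm^k/\fm^{k+1}$ has
dimension $\binom{kr+d}d$.  The maps $f\mapsto(f/z_0^k)|_E$ embed the $B_k$ in
$\cO_{E,p}$, compatibly with products.  In particular, $B:=\bigoplus_kB_k$ is a
domain.  Moreover, $B_k$ has a basis whose leading monomials are the $z^\alpha$
with $|\alpha|\le kr$.

Filter each $B_k$ by the order of vanishing at $p$.  The associated graded ring
of $B$ is then $\bigoplus_k\C[z_1,\ldots,z_d]_{\le kr}$, the section ring of
$(\PP^d,\cO(r))$.  The Rees construction gives a flat projective family over
$\mathbb A^1$ with central fiber $\PP^d$ and all other fibers isomorphic to
$Z:=\Proj B$.  Small deformations of $\PP^d$ are trivial, because
$H^1(\PP^d,T_{\PP^d})=0$.  Hence $Z\cong\PP^d$, and the Hilbert polynomial of
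$B$ shows that $\cO_Z(1)\cong\cO_{\PP^d}(r)$.

\smallskip
\noindent\textit{Step 2.}
Let $W\to X$ be the blow-up of $x$.  Its exceptional Cartier divisor is
$Z\cong\PP^d$, with normal bundle $\cO_{\PP^d}(-r)$, so $W$ is smooth along
$Z$.  Let $\widetilde\Delta$ be the strict transform of $\Delta$.  The pullback
of $K_X+\Delta$ is $K_W+Z-A(Z)Z+\widetilde\Delta$, and it has degree zero on
$Z$.  By adjunction,
\begin{equation}\label{eq:adjunction}
  rA(Z)+\deg\widetilde\Delta|_Z=n.
\end{equation}
Since $B$ is a domain, $\ord_Z=\ord_\fm=\ord_E$ on $R$, and so $rA(Z)=ra=n$.
Thus $\widetilde\Delta$ is disjoint from $Z$, which means that $\Delta=0$ near
$x$.

\smallskip
\noindent\textit{Step 3.}
Let $\widehat W$ be the completion of $W$ along $Z$.  By the theorem on formal
functions, $\widehat R=H^0(\widehat W,\cO_{\widehat W})$.  For $k\ge1$ there is
an exact sequence
\[
  0\to\cO_{\PP^d}(kr)\to\cO_{(k+1)Z}^*\to\cO_{kZ}^*\to1,
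\]
whose first term has no higher cohomology.  So
$\Pic((k+1)Z)\cong\Pic(kZ)$, and global units lift from $kZ$ to $(k+1)Z$.
Therefore $\cO_{\PP^d}(1)$ extends to a line bundle $M$ on $\widehat W$ with
$M^{\otimes r}\cong\cO_{\widehat W}(-Z)$.  As $H^1(\PP^d,\cO(1+kr))=0$ for all
$k\ge1$, the homogeneous coordinates $T_0,\ldots,T_d$ lift to sections of $M$.

Substituting these lifts sends a form of degree $kr$ to a section of
$\cO_{\widehat W}(-kZ)\subset\cO_{\widehat W}$.  This defines a homomorphism
$\C[[T_0,\ldots,T_d]]^{\mu_r}\to\widehat R$.  Every section of
$\cO_{\widehat W}(-kZ)$ agrees, modulo $\cO_{\widehat W}(-(k+1)Z)$, with the
image of exactly one form of degree $kr$.  By successive approximation, the
homomorphism is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take for $E$ a divisor with $A(E)=\mld_x(X,\Delta)$.
Proposition~\ref{prop:divisor} gives \eqref{eq:main}, and
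Proposition~\ref{prop:equality} identifies the germ when equality holds.

For the converse, let $\Delta=0$ near $x$ and
$\widehat R\cong\C[[T_0,\ldots,T_d]]^{\mu_r}$.  The blow-up of $x$ has
exceptional divisor $\PP^d$ with normal bundle $\cO(-r)$, so the computation
\eqref{eq:adjunction} gives $\mld_x(X)\le n/r$.  The local volume depends only
on $\widehat R$ \cite[Proposition~2.24]{HLQ23}, so we may estimate it on
$\mathbb A^n/\mu_r$.  The quotient map from $\mathbb A^n$ has degree $r$ and is
\'etale in codimension one.  Pulling back an $\fm$-primary ideal thus preserves
its log canonical threshold and multiplies its multiplicity by $r$.  At a
smooth point, $\lct(\fa)^n\mult(\fa)\ge n^n$ for every ideal $\fa$ primary to
the maximal ideal \cite{dFEM04}.  Hence $V\ge n^n/r$ by \eqref{eq:liu}.
Together with \eqref{eq:main}, this gives
\[
  \frac{n^n}r\le V\le n^{n-1}\mld_x(X)\le\frac{n^n}r.\qedhere
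\]
\end{proof}

\end{document}
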